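\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Multi-type logistic branching processes with general reproduction mechanisms: frequency process, genealogy and sampling duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

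\begin{document}
\maketitle

\begin{abstract}
We study a logistic branching process with finitely many types as its carrying capacity tends to infinity. Each type has its own offspring law, and these laws need neither be comparable nor have finite variance. We give necessary and sufficient conditions for the convergence of the type frequencies and identify all limits. Under the same conditions, the typed genealogy of a sample converges in total variation to an explicit law. For two types, we show that whenever the limit has a moment dual, this dual is the limit of a lineage counting process that satisfies a pathwise sampling duality in the finite population. This answers a question of Dai Pra and Kern about types with different variances.
\end{abstract}

\section{Introduction}

A population that has filled its habitat keeps a roughly constant size, while its genetic composition continues to change slowly. The logistic branching process \cite{Lam05} is one of the simplest models in which both features come from individual rules. Individuals branch independently, and competition holds their number near a \emph{carrying capacity} $K$.

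When all individuals reproduce in the same way, the limit $K\to\infty$ is well understood. Forien \cite{For25} obtained $\Lambda$-Fleming--Viot limits for the type frequencies in three regimes for the tail of the offspring law, and Garrett and Nava Trejo \cite{GN25} obtained the corresponding coalescents. Andr\'e, Foutel-Rodier and Schertzer \cite{AFS25} proved convergence to Kingman's coalescent under a second moment condition and for general density dependence.

Dai Pra and Kern \cite{DPK25} considered two types with different offspring laws. Assuming bounded moments of order $2+\eta$, they showed that the frequency process converges to Gillespie's diffusion \cite{Gil74}. They also built an Ancestral Selection Graph (ASG), in the sense of \cite{KN97}, whose lineage counting process converges to the moment dual of this diffusion. For this they needed bounds on all higher moments and, as in \cite{GKP23}, stochastically ordered offspring laws. Together, these assumptions force the two variances to agree. They asked whether the moment duality is still a sampling duality when the laws cannot be coupled, and in particular when the variances differ. The dual then branches at a rate that is quadratic in the number of lineages. The meaning of this \emph{pairwise branching} had already been left open in \cite{GMP20}. Baake, Cordero and Dopmeyer \cite{BCD26} recently explained it in a Moran model with the same diffusion limit, by merging different realisations of the ancestry. Their duality holds in expectation, but not pathwise.

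We prove three results, under the sole standing assumption that $K$ is asymptotically the carrying capacity of every type and that mutations are rare. The first is a necessary and sufficient condition for the convergence of the frequency process, for any finite number of types and on any diverging time scale. In the limit, each type $a$ reproduces according to its own measure $\Lambda^a$. For two types, such processes were constructed from continuous-state branching processes by Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP20}, who also gave conditions for a moment dual to exist. The diffusions with many types were studied by Shiga \cite{Shi87}. In general there is no moment dual, and the main difficulty is uniqueness. We obtain it from the observation that a family of branching--coalescing chains has the same invariant measure $1/(n(n-1))$ for every $\Lambda$, apart from the flow into the state $1$.

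The second result concerns the true genealogy of a sample, together with the types along its branches. It converges in total variation as soon as the frequencies converge. We describe the limit with real and virtual lineages, as in \cite{EG09}. Like \cite{AFS25}, we average over all samples and decompose the genealogy at its most recent event.

The third result answers the question of \cite{DPK25}. No ASG of the classical kind can produce pairwise branching, but an \emph{ordered} graphical construction can, and it does so in the whole range where a moment dual exists. We start from the modified lookdown of Donnelly and Kurtz \cite{DK99}. Type-dependent reproduction destroys its exchangeability, which we restore exactly, for each $K$, by letting neighbours of different types swap levels. These swaps are the branching events of the dual. They are a discrete counterpart of the moving levels of Kurtz and Rodrigues \cite{KR11}. Reading dualities off ordered lineages is an idea found in \cite{Hen15,LKBW15}, and lookdown graphs that carry a jump-diffusion together with its moment dual are constructed in \cite{GOS26}.

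The sample size is fixed throughout. We do not address the other question of \cite{DPK25}, on large samples during the growth phase.

Section \ref{sec:model} contains the model and the results. We control the population size in Section \ref{sec:size} and prove the uniqueness lemma in Section \ref{sec:unique}. Sections \ref{sec:freq}, \ref{sec:gen} and \ref{sec:dual} are devoted to the three theorems.

\section{Model and main results}\label{sec:model}

Fix $\m>0$ and a finite set $E$ of at least two types. For $a\in E$, let $\mu_K^a$ be a finite measure on $\N_0$. In a population of size $N$, an individual of type $a$
\begin{itemize}
\item is replaced by $i$ children of type $a$ at rate $\mu_K^a(i)$;
\item dies from competition at rate $\m N/K$;
\item mutates to type $b\neq a$ at rate $\vartheta_K^{ab}$.
\end{itemize}
Replacement by one child affects neither frequencies nor genealogies, so we take $\mu_K^a(1)=0$. Our standing assumption is that, for all $a\ne b$ and as $K\to\infty$,
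\begin{equation}\label{eq:standing}
\g_K^a:=\sum_{i\ge0}\mu_K^a(i)\frac{K(i-1)}{K+i-1}\to\m,\qquad
\sum_{i\ge0}\mu_K^a(i)\,K\log\Big(1+\frac{i-1}{K}\Big)\to\m,\qquad
\vartheta_K^{ab}\to0 .
\end{equation}
Both sums are truncated versions of the mean growth rate $\m_K^a=\sum_i(i-1)\mu_K^a(i)$, which may be infinite. They converge to $\m$ if $\m_K^a\to\m$ and the $\mu_K^a$ have bounded mass and uniformly integrable first moments.

Let $r_K\to\infty$. \emph{We always speed up time by the factor $r_K$.} We write $N_K(t)$ for the population size and $X_K(t)$ for the vector of type frequencies. The latter lies in the simplex $\mathbb S$ with vertices $\delta_a$, $a\in E$, and is frozen at extinction. For simplicity, initial states are deterministic, with
\begin{equation}\label{eq:init}
N_K(0)/K\to1\qquad\text{and}\qquad X_K(0)\to x\in\mathbb S .
\end{equation}
The relevant parameters are
\[
\Lambda_K^a:=r_KK\sum_{i\ge2}\mu_K^a(i)\frac{i(i-1)}{(K+i)^2}\,\delta_{i/(K+i)},\qquad
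\sigma_K^a:=r_K\big(\g_K^a-\max_b\g_K^b\big),\qquad
\theta_K^{ab}:=r_K\vartheta_K^{ab}.
\]
A \emph{triple} $(\Lambda,\sigma,\theta)$ consists of finite measures $\Lambda^a$ on $[0,1]$, real numbers $\sigma^a$ with $\max_a\sigma^a=0$, and numbers $\theta^{ab}\ge0$. We consider the condition
\begin{equation}\label{eq:C}
\Lambda_K^a\to\Lambda^a\ \text{weakly},\qquad\sigma_K^a\to\sigma^a,\qquad\theta_K^{ab}\to\theta^{ab}\qquad\text{for all }a\neq b .
\end{equation}
To a triple we associate the operator, acting on polynomials on $\mathbb S$,
\begin{align*}
\G f(x)={}&\sum_a x^a\int_{[0,1]}\frac{f\big(x+p(\delta_a-x)\big)-f(x)-p\,(\delta_a-x)\cdot\nabla f(x)}{p^2}\,\Lambda^a(\mathrm dp)\\
&+\sum_a\sigma^ax^a(\delta_a-x)\cdot\nabla f(x)+\sum_{a\ne b}\theta^{ab}x^a(\delta_b-\delta_a)\cdot\nabla f(x).
\end{align*}
Here and below, integrands are extended by continuity to $p=0$.

\begin{theorem}\emph{(Forward in time)}\label{thm:forward}
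Under \eqref{eq:standing}, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $x\in\mathbb S$ and all initial states satisfying \eqref{eq:init}, $X_K$ converges in law in the Skorokhod space $\mathbb D([0,\infty);\mathbb S)$.
\item[(ii)] Condition \eqref{eq:C} holds for some triple.
\end{enumerate}
The limit $X$ is then the unique solution of the martingale problem for $\G$ started from $x$. Every triple arises from some choice of $\mu_K^a$, $\vartheta_K^{ab}$ and $r_K$.
\end{theorem}

We turn to the genealogy. Take $n$ distinct individuals alive at time $t$. For $s\le t$, partition $[n]=\{1,\dots,n\}$ according to their ancestors at time $s$, and mark each block with the type of its ancestor at that time. We extend this path as a constant after time $t$ and call it the \emph{typed genealogy} of the $n$ individuals. To describe its limit, set
\[
\lambda^a_{n,k}=\int p^{k-2}(1-p)^{n-k}\Lambda^a(\mathrm dp),\qquad
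\lambda_n^a=\sum_{k=2}^n\binom nk\lambda_{n,k}^a,
\]
\[
\gamma_n^a=\sum_{k=2}^n(k-1)\binom nk\lambda^a_{n,k}=\int\frac{(1-p)^n-1+np}{p^2}\Lambda^a(\mathrm dp),\qquad
\beta_n^a=\gamma_n^a-n\sigma^a\ge0 .
\]
A word $\ba=(a_1,\dots,a_n)\in E^n$ lists the types of $n$ lineages, and we write $x^\ba=\prod_jx^{a_j}$. Backward in time, a \emph{move} $\omega$ with weight $\kappa(\omega)$ turns $\ba$ into a word $\omega\ba$. There are three kinds of moves.
\begin{itemize}
\item \emph{Merger.} If $J\subseteq[n]$, $|J|\ge2$ and $a_j=b$ for all $j\in J$, merge the positions in $J$ into position $\min J$. We denote the result by $\ba/J$. The weight is $\lambda^b_{n,|J|}$.
\item \emph{Branching.} Append a letter $b\in E$, which represents a virtual lineage. The result is $\ba b$ and the weight is $\beta_n^b$.
\item \emph{Mutation.} Replace a letter $a_j$ by $b\ne a_j$. The weight is $\theta^{ba_j}$.
\end{itemize}
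We also set
\begin{equation}\label{eq:q}
q(\ba)=\sum_{j=1}^n\Big(\frac{\lambda_n^{a_j}+\beta_n^{a_j}}n+\sum_{b\ne a_j}\theta^{a_jb}\Big).
\end{equation}
Let $\Pi_\ba$ be the constant path equal to the partition into singletons with types $\ba$. A move $\omega$ maps the positions of $\ba$ to positions of $\omega\ba$. Given a path $\Pi$ of typed partitions of the latter, let $S_{\omega,s}\Pi$ be the path that equals the pull-back of $\Pi$ under this map on $[0,s)$, and $\Pi_\ba$ on $[s,\infty)$. We define a measure $\mathbf P_T(\ba)$ on typed genealogies by
\begin{equation}\label{eq:limitlaw}
\begin{split}
\mathbf P_T(\ba)[F]=\sum_{k\ge0}\ \sum_{\omega_1,\dots,\omega_k}x^{\ba_k}\prod_{j=1}^k\kappa(\omega_j)
&\int_{T>t_1>\dots>t_k>0}e^{-\sum_{j=0}^kq(\ba_j)(t_j-t_{j+1})}\\
&\times F\big(S_{\omega_1,t_1}\cdots S_{\omega_k,t_k}\Pi_{\ba_k}\big)\dx t_1\cdots\mathrm dt_k,
\end{split}
\end{equation}
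where $\ba_0=\ba$, $\ba_j=\omega_j\ba_{j-1}$, $t_0=T$ and $t_{k+1}=0$.

\begin{theorem}\emph{(Backward in time)}\label{thm:genealogy}
Assume \eqref{eq:standing}, \eqref{eq:init} and \eqref{eq:C}, and fix $n\ge1$ and $T>0$. Then $\mathbf P_T(\ba)$ has mass $\E[X(T)^\ba]$. The typed genealogy of $n$ individuals, sampled uniformly without replacement at time $T$, converges in total variation to the probability measure $\sum_{\ba\in E^n}\mathbf P_T(\ba)$.
\end{theorem}

The event $N_K(T)<n$ has vanishing probability, and the genealogy may be defined arbitrarily on it.

For the last result, let $E=\{+,-\}$ and $W=X^-$. A \emph{moment dual} of $W$ is a process $A$ on $\N_0\cup\{\dagger\}$ such that, with $w^\dagger:=0$,
\begin{equation}\label{eq:duality}
\E_w\big[W(t)^n\big]=\E_n\big[w^{A(t)}\big]\qquad\text{for all }w\in[0,1],\ n\ge1,\ t\ge0 .
\end{equation}
Set
\[
\bb_n:=\beta_n^--\beta_n^+=n(\sigma^+-\sigma^-)+\gamma_n^--\gamma_n^+ .
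\]
If all $\bb_n$ are non-negative, the candidate for $A$ is the chain with transitions
\begin{equation}\label{eq:dualrates}
n\mapsto\begin{cases}
n-k+1&\text{at rate }\binom nk\lambda^-_{n,k},\quad2\le k\le n,\\
n+1&\text{at rate }\bb_n,\\
n-1&\text{at rate }n\theta^{+-},\\
\dagger&\text{at rate }n\theta^{-+}.
\end{cases}
\end{equation}
In Section \ref{sec:dual} we construct the population with its individuals placed on levels $1,\dots,N_K(t)$. The construction is driven by marks whose rates depend only on the population size. Reading the marks backward from time $T$, without looking at the types of the individuals, gives a lineage counting process $A_K$ with $A_K(0)=n$. It has an additional failure state $*$.

\begin{theorem}\emph{(Sampling duality)}\label{thm:duality}
Assume \eqref{eq:standing} and \eqref{eq:C}. Then $W$ has a moment dual if and only if $\bb_n\ge0$ for all $n\ge1$. In that case the chain $A$ in \eqref{eq:dualrates} is a moment dual, and the following holds under \eqref{eq:init}, for all $n\ge1$ and $T>0$.
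\begin{enumerate}
\item[(i)] Given the history of the population up to time $T$, the individuals on the $n$ lowest levels at time $T$ form a uniform sample.
\item[(ii)] For every $t\le T$ with $A_K(t)\ne*$, the sample is entirely of type $-$ if and only if $A_K(t)\neq\dagger$ and the $A_K(t)$ lowest levels are of type $-$ at time $(T-t)-$. If so, these levels carry all lineages of the sample that are not hit by a mutation mark during $[T-t,T]$.
\item[(iii)] There is a coupling with a copy of $A$, started from $n$ and independent of the initial order, such that $\P(A_K=A\text{ on }[0,T])\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Finite variance]\label{rem:finite}
Suppose that $\m_K^a=\m+\s^a/K+o(1/K)$, $\sum_i(i-1)^2\mu_K^a(i)\to\vv^a$ and $\vartheta_K^{ab}=\theta^{ab}/K$, and that
\begin{equation}\label{eq:lindeberg}
\sum_{i>\varepsilon K}i^2\mu_K^a(i)\to0\qquad\text{for all }\varepsilon>0 .
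\end{equation}
In the model of \cite{DPK25}, the measures $\mu_K^\pm$ converge together with their second moments, so \eqref{eq:lindeberg} holds by Scheff\'e's lemma. Both sums in \eqref{eq:standing} equal $\m_K^a+O(1/K)$. Moreover, $\sum_ii(i-1)\mu_K^a(i)\to\m+\vv^a$ and
\[
K(\g_K^a-\m_K^a)=-\sum_i\mu_K^a(i)(i-1)^2\frac K{K+i-1}\to-\vv^a .
\]
Hence \eqref{eq:C} holds with $r_K=K$, $\Lambda^a=(\m+\vv^a)\delta_0$ and $\sigma^a=\s^a-\vv^a+\text{const}$. For two types, with $\s:=(\s^+-\vv^+)-(\s^--\vv^-)$, we get
\[
\mathrm dW=\big(-\s W(1-W)+\theta^{+-}(1-W)-\theta^{-+}W\big)\dx t+\sqrt{W(1-W)\big(\m+\vv^+W+\vv^-(1-W)\big)}\dx B
\]
and $\bb_n=n\s+\binom n2(\vv^--\vv^+)$. By Lemma \ref{lem:size}, $N_K/K\to1$ locally uniformly in probability.

Thus the convergence in \cite[Theorem 2]{DPK25} needs no moment of order $2+\eta$. The sampling duality of \cite[Theorem 3]{DPK25} extends, with our construction in place of the ASG, to the whole range $\s\ge0$, $\vv^-\ge\vv^+$. It requires no stochastic ordering and no higher moments, and it allows mutation in both directions. Note that the statement of \cite[Theorem 2]{DPK25} has the opposite sign in front of $\vv^+-\vv^-$ in the diffusion coefficient, and hence in the pairwise branching rate. Our sign agrees with the computation in the proof given there.
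\end{remark}

\begin{remark}[Heavy tails]
Let $\alpha\in(1,2)$, and suppose that the $\mu^a$ do not depend on $K$, have mean growth rate $\m$ and satisfy $\mu^a(i)\sim c^ai^{-1-\alpha}$. With $r_K=K^{\alpha-1}$, Riemann sums give $\Lambda^a(\mathrm dp)=c^ap^{1-\alpha}(1-p)^{\alpha-1}\dx p$ and $\sigma^a=-c^a\,\Gamma(2-\alpha)\Gamma(\alpha-1)+\text{const}$. Infinite means are covered too. For example, $\mu_K^a(i)=\m/(i^2\log K)$ for $i\ge2$ and $r_K=\log K$ give $\Lambda^a(\mathrm dp)=\m\dx p$.
\end{remark}

\section{The population size}\label{sec:size}

Let $\LL$ be the generator of the population before time is sped up. For fixed large $K$,
\[
\LL\log(1+N)\le N\max_a\sum_{i\ge2}\mu_K^a(i)\log\Big(1+\frac{i-1}{N+1}\Big)-\frac{\m N^2}{K(N+1)} .
\]
The sum tends to $0$ as $N\to\infty$ by dominated convergence. The right-hand side is therefore bounded above, and the process does not explode.

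Let $\psi(z)=\log(1+z)-z/(1+z)\ge0$. By \eqref{eq:standing},
\[
\varepsilon_K:=\max_aK\sum_i\mu_K^a(i)\,\psi\Big(\frac{i-1}K\Big)\to0 .
\]
For $z\ge0$ we have $\psi(z)\ge\frac12z^2/(1+z)^2$, and for $i\ge2$ we have
\begin{equation}\label{eq:compare}
\frac12\Big(\frac{i-1}{K+i-1}\Big)^2\le\frac{i(i-1)}{(K+i)^2}\le2\Big(\frac{i-1}{K+i-1}\Big)^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:smallLambda}
\Lambda_K^a([0,1])\le4\varepsilon_Kr_K=o(r_K).
\end{equation}

For the rest of the section, assume \eqref{eq:init} and \eqref{eq:C}, and let $K$ be large. We write $y=N/K$. Constants $C$ and terms $o(1)$ are uniform over all states with $y\ge1/2$. Define
\[
g_K^a(N)=\sum_{i\ge0}\mu_K^a(i)\frac{N(i-1)}{N+i-1}\qquad\text{and}\qquad\tau_K=\inf\{t\ge0:N_K(t)<K/2\}.
\]

\begin{lemma}\label{lem:bounds}
We have $r_K\le CK$ and, for $y\ge1/2$,
\[
K\sum_{i\ge0}\mu_K^a(i)\Big(\frac{i-1}{K+i-1}\Big)^2\le\frac C{r_K},\qquad|g_K^a(N)-\g_K^a|\le\frac{C|y-1|}{r_K}.
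\]
\end{lemma}
\begin{proof}
For $i\ge2$ we have $(i-1)/(K+i-1)\ge1/(K+1)$. With \eqref{eq:compare}, this gives
\[
\g_K^a+\frac K{K-1}\mu_K^a(0)=K\sum_{i\ge2}\mu_K^a(i)\frac{i-1}{K+i-1}\le\frac{2(K+1)\Lambda_K^a([0,1])}{r_K}.
\]
As $\g_K^a\to\m>0$, we get $r_K\le CK$ and $\mu_K^a(0)\le CK/r_K$. This bounds the term $i=0$ of the sum in the lemma, and \eqref{eq:compare} bounds the others. The last claim follows from $N+i-1\ge(K+i-1)/3$ and
\[
g_K^a(N)-\g_K^a=(N-K)\sum_i\mu_K^a(i)\frac{(i-1)^2}{(N+i-1)(K+i-1)}.\qedhere
\]
\end{proof}

A large family can push $N_K$ far above $K$. Such excursions are negligible in the following sense.

\begin{lemma}\label{lem:size}
For every $T>0$,
\[
\E\int_0^{T\wedge\tau_K}\Big|\frac{N_K(t)}K-1\Big|\dx t\to0\qquad\text{and}\qquad\P(\tau_K\le T)\to0 .
\]
If all $\Lambda^a$ are concentrated at $0$, then $\sup_{t\le T}|N_K(t)/K-1|\to0$ in probability.
\end{lemma}
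\begin{proof}
Let $Y=1/y$, and let $\bar g$ be the average of the $g_K^a(N)$ with respect to the current frequencies. Lemma \ref{lem:bounds} gives $\bar g=\m+o(1)y$. Hence
\begin{equation}\label{eq:driftY}
\LL Y=-\bar gY+\m\frac N{N-1}=\m(1-Y)+o(1).
\end{equation}
From $\psi'(z)=z/(1+z)^2$ we get $\psi(2z)\le4\psi(z)$ for $z\ge0$, and $\psi(2z)\sim4\psi(z)$ as $z\to0$. So $\psi(\frac{i-1}N)\le5\psi(\frac{i-1}K)$ for all $i\ge0$, and
\[
\LL\log y\le\bar g+5\varepsilon_Ky-\m y=\m(1-y)+o(1)y .
\]
Put $H=\log y+Y\ge1$ and $d=y+Y-2=(y-1)^2/y$. Since $y\le d+2$, we obtain $\LL H\le-\m d/2+o(1)$. Dynkin's formula, with localisation, yields
\[
\frac\m2\,\E\int_0^{T\wedge\tau_K}d(t)\dx t\le\frac{H(0)}{r_K}+o(1)\to0 .
\]
The first claim follows because $|y-1|\le d+\sqrt d$.

Next, fix $\varepsilon\in(0,1/2)$ and let $f$ be one of
\[
f_1(Y)=\max(Y-1-\varepsilon,0)^2,\qquad f_2(Y)=\max(1-\varepsilon-Y,0)^2 .
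\]
Then $f(Y+h)-f(Y)\le f'(Y)h+h^2$, and $f'(Y)\LL Y\le0$ by \eqref{eq:driftY}. By Lemma \ref{lem:bounds}, the sum of the squared jumps of $Y$, weighted by their rates, is at most
\[
YK\max_a\sum_i\mu_K^a(i)\Big(\frac{i-1}{N+i-1}\Big)^2+\frac{\m K}{(N-1)^2}\le\frac C{r_K}.
\]
Thus $r_K\LL f\le C$. If $|Y-1|<\varepsilon/2$, only jumps of size at least $\varepsilon/2$ contribute to $\LL f$. Upward jumps of $Y$ are $O(1/K)$, so $\LL f_1=0$ there. A birth of $i$ children lowers $Y$ by at most $4i/(K+i)$, so $r_K\LL f_2\le C\sum_a\Lambda_K^a([\varepsilon/8,1])$ there. Consequently,
\[
r_K\LL f\le C|y-1|/\varepsilon+o(1)
\]
holds for $f_1$, and also for $f_2$ if all $\Lambda^a$ are concentrated at $0$. Apply Dynkin's formula at the first time that $f\ge\varepsilon^2$, capped at $T\wedge\tau_K$. By the first claim, the probability that $f$ reaches $\varepsilon^2$ during $[0,T\wedge\tau_K]$ tends to $0$. Since $f_1\ge\varepsilon^2$ at time $\tau_K$, both remaining claims follow.
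\end{proof}

We now introduce the finite versions of the weights. Write $(m)_k=m(m-1)\cdots(m-k+1)$. For $N>n\ge1$ and $0\le k\le n$, let
\[
\pi_{n,k}=\pi_{n,k}(N,i)=\frac{(i)_k\,(N-1)_{n-k}}{(N+i-1)_n}.
\]
Suppose that one of $N$ individuals is replaced by $i$ children and that $n$ individuals are then sampled. Then $\pi_{n,k}$ is the probability that the positions of the sample occupied by children form a given set of size $k$. Define
\begin{align*}
\lambda^a_{n,k}(N)&=r_KN\sum_i\mu_K^a(i)\,\pi_{n,k},\qquad2\le k\le n,\\
\beta_n^a(N)&=r_K\sum_i\mu_K^a(i)\big(N\pi_{n,0}-N+n\big)+nr_K\frac{N-1}N\max_b\g_K^b .
\end{align*}
The last term does not depend on $a$ and only serves as a normalisation.

\begin{lemma}\label{lem:rates}
For fixed $n$ and $y\ge1/2$, both $|\lambda^a_{n,k}(N)-\lambda^a_{n,k}|$ and $|\beta_n^a(N)-\beta_n^a|$ are at most $C|y-1|+o(1)$.
\end{lemma}
\begin{proof}
The rate $\lambda^a_{n,k}(N)$ is the integral against $\Lambda_K^a$ of the function whose value at $p=i/(K+i)$ is
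\[
y\cdot\frac{(K+i)^2\,(i-2)_{k-2}\,(N-1)_{n-k}}{(N+i-1)_n}.
\]
For $0\le j,j'\le n$, the ratios $\frac{K+i}{N+i-j}$, $\frac{i-j'}{N+i-j}$ and $\frac{N-j'}{N+i-j}$ are bounded. They differ from $1$, $p$ and $1-p$, respectively, by at most $C(|y-1|+1/K)$, uniformly in $i$. So the function differs from $p^{k-2}(1-p)^{n-k}$ by at most $C(|y-1|+1/K)$, and the first bound follows from \eqref{eq:C}.

We have $\sum_k\binom nk\pi_{n,k}=1$ and $\sum_kk\binom nk\pi_{n,k}=ni/(N+i-1)$. Subtracting these identities gives
\[
\beta_n^a(N)=\sum_{k=2}^n(k-1)\binom nk\lambda^a_{n,k}(N)-n\frac{N-1}N\Big(\sigma_K^a+r_K\big(g_K^a(N)-\g_K^a\big)\Big).
\]
The second bound now follows from the first and from Lemma \ref{lem:bounds}.
\end{proof}

\section{Interlude: uniqueness for the moment equations}\label{sec:unique}

Fix a triple. For a function $u$ on words, let
\[
\mathcal Qu(\ba)=\sum_\omega\kappa(\omega)\,u(\omega\ba)-q(\ba)\,u(\ba),
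\]
where the finite sum runs over all moves from $\ba$.

\begin{lemma}\label{lem:monomials}
For every word $\ba$, we have $\G x^\ba=\sum_\omega\kappa(\omega)x^{\omega\ba}-q(\ba)x^\ba$.
\end{lemma}
\begin{proof}
Let $f(x)=x^\ba$, where $\ba$ has length $n$ and contains $n_b$ letters $b$. Then $x^b(\delta_b-x)\cdot\nabla f=n_bx^\ba-nx^{\ba b}$ and
\[
x^bf\big(x+p(\delta_b-x)\big)=(1-p)^nx^{\ba b}+n_bp(1-p)^{n-1}x^\ba+\sum_Jp^{|J|}(1-p)^{n-|J|}x^{\ba/J},
\]
where $J$ runs over the sets of at least two positions carrying the letter $b$. Insert these expressions into $\G$ and use $n\int(1-(1-p)^{n-1})p^{-1}\Lambda^b(\mathrm dp)=\lambda_n^b+\gamma_n^b$. The mutation terms follow from the product rule.
\end{proof}

The operator $\mathcal Q$ is in general not a Markov generator, and its branching weights may grow quadratically in $n$. Nevertheless, uniqueness holds for functions that are \emph{symmetric}, that is, invariant under permutations of the letters.

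\begin{lemma}\label{lem:unique}
Let $(u_t)_{t\le T}$ be symmetric real functions on words with $\sup_{t,n}\sum_{\ba\in E^n}|u_t(\ba)|<\infty$. If $u_t(\ba)=\int_0^t\mathcal Qu_s(\ba)\dx s$ for all $t$ and $\ba$, then $u=0$.
\end{lemma}
\begin{proof}
Let $U_n^b(t)$ be the sum of $|u_t(\ba)|$ over $\ba\in E^n$ with $a_1=b$, and let $U_n=\sum_bU_n^b$. By symmetry, prescribing any other letter instead of $a_1$ gives the same sum. All weights are non-negative, so $\partial_t|u_t|\le\mathcal Q|u_t|$ for almost every $t$. When we sum over $E^n$, the mutation terms cancel, and we obtain
\begin{equation}\label{eq:Un}
\partial_tU_n\le\sum_b\Big((R^bU^b)_n+n|\sigma^b|\,(U^b_{n+1}-U_n^b)\Big).
\end{equation}
Here $R^b$ is the Markov generator on $\N$ with rates $R^b(n,n-k+1)=\binom nk\lambda^b_{n,k}$ and $R^b(n,n+1)=\gamma_n^b$. We will sum \eqref{eq:Un} against the weights
\[
h_1=1,\qquad h_n=\frac1{n(n-1)}\quad(n\ge2).
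\]

Fix $b$, and let $D_m=\sum_{n>m}h_nR^b(n,[m])-h_m\gamma_m^b$ be the net flow of $h$ into $[m]$, with $D_0=0$. Clearly $0\le D_1\le\Lambda^b([0,1])$. We claim that
\begin{equation}\label{eq:balance}
D_m=0\qquad\text{for all }m\ge2 .
\end{equation}
By linearity, it suffices to take $\Lambda^b=\delta_p$. For $p=0$, both terms of $D_m$ equal $1/2$, and for $p=1$ both equal $1/m$. For $p\in(0,1)$, let $\zeta$ be the time of the $m$-th success in independent trials with success probability $1-p$. For $n>m$ we have $p^2R^b(n,[m])=\P(\zeta>n)$. The negative binomial law satisfies $\E[1/(\zeta-1)]=(1-p)/(m-1)$, because $\binom{j-1}{m-1}/(j-1)=\binom{j-2}{m-2}/(m-1)$. Hence
\[
\sum_{n>m}h_n\P(\zeta>n)=\E\Big[\frac1m-\frac1{\zeta-1}+h_m\1_{\{\zeta=m\}}\Big]=h_m\big(mp-1+(1-p)^m\big)=p^2h_m\gamma_m^b,
\]
which proves \eqref{eq:balance}.

Let $c^b=\Lambda^b(\{0\})/2$. Then $h_{M+1}R^b(M+1,M)\ge c^b$, and $h_M\gamma_M^b\to c^b$ as $M\to\infty$ by dominated convergence. Since $\sum_nh_nR^b(n,m)=D_m-D_{m-1}$,
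\begin{align*}
\sum_{n\le M}h_n(R^bU^b)_n&=\sum_{m\le M}(D_m-D_{m-1})U_m^b+h_M\gamma_M^bU^b_{M+1}-\sum_{m\le M<n}h_nR^b(n,m)U_m^b\\
&\le D_1U_1^b+c^b(U^b_{M+1}-U_M^b)+o(1)
\end{align*}
as $M\to\infty$, uniformly in $t$. Also, $(m-1)h_{m-1}-mh_m\le3h_m$ for $m\ge2$, so summation by parts gives
\[
\sum_{n\le M}nh_n(U^b_{n+1}-U_n^b)\le3\sum_{m\le M}h_mU_m^b+o(1).
\]
The bounded function $V=\sum_nh_nU_n$ therefore satisfies
\[
V(t)\le C\int_0^tV(s)\dx s+z_{M+1}-z_M+o(1),\qquad\text{where }z_M=\sum_bc^b\int_0^tU_M^b(s)\dx s .
\]
The sequence $(z_M)$ is bounded, so $\liminf_M(z_{M+1}-z_M)\le0$. Gronwall's lemma gives $V=0$.
\end{proof}

\begin{lemma}\label{lem:MP}
For each initial law, the martingale problem for $\G$ has at most one solution. Moreover, $\G$ determines the triple.
\end{lemma}
\begin{proof}
For any solution $X$, the moments $m_t(\ba)=\E[X(t)^\ba]$ are symmetric and sum to $1$ over $E^n$. They satisfy $\partial_tm_t=\mathcal Qm_t$ by Lemma \ref{lem:monomials}. By Lemma \ref{lem:unique}, the initial law thus determines the one-dimensional marginals. As this holds for every initial law, it implies uniqueness \cite[Theorem 4.4.2]{EK86}.

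For $a\ne b$, the value of $\G x^b$ at $\delta_a$ is $\theta^{ab}$. So $\theta$ is determined, and we may remove the mutation terms. At $x=w\delta_a+(1-w)\delta_b$, Lemma \ref{lem:monomials} then gives
\begin{equation}\label{eq:edge}
\G(x^a)^n=\sum_{k=2}^n\binom nk\lambda^a_{n,k}(w^{n-k+1}-w^n)+(\beta_n^a-\beta_n^b)(w^{n+1}-w^n).
\end{equation}
The case $n=1$ determines $\sigma^a-\sigma^b$, and hence $\sigma$. For $n\ge2$, the coefficient of $w$ is $\int p^{n-2}\Lambda^a(\mathrm dp)$, and these moments determine $\Lambda^a$.
\end{proof}

\section{The frequency process at carrying capacity}\label{sec:freq}

Theorems \ref{thm:forward} and \ref{thm:genealogy} rest on the same computation. For $\ba\in E^n$ and a measurable function $F$ of typed genealogies with $|F|\le1$, set
\[
\Phi_t(\ba,F)=\frac1{(N_K(t))_n}\sum_{\mathbf u}F(\text{typed genealogy of }\mathbf u).
\]
The sum runs over the $n$-tuples $\mathbf u$ of distinct individuals that are alive and have types $\ba$ at time $t$.

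\begin{lemma}\label{lem:martingale}
Assume \eqref{eq:init} and \eqref{eq:C}. There is a martingale $M$ with $M_0=0$ such that
\[
\Phi_{t\wedge\tau_K}(\ba,F)=\Phi_0(\ba,F)+M_t+\int_0^{t\wedge\tau_K}\Big(\sum_\omega\kappa(\omega)\Phi_s(\omega\ba,F\circ S_{\omega,s})-q(\ba)\Phi_s(\ba,F)+\eta_s\Big)\dx s,
\]
where $\E\int_0^{T\wedge\tau_K}|\eta_s|\dx s\to0$ for every $T$, uniformly in $F$.
\end{lemma}
\begin{proof}
Since genealogies are extended as constants, $\Phi$ does not change between events. We compute its compensator at time $s$. We abbreviate $\Phi(\ba)=\Phi_{s-}(\ba,F)$ and $\Phi(\omega\ba)=\Phi_{s-}(\omega\ba,F\circ S_{\omega,s})$.

Suppose that an individual $v$ of type $b$ is replaced by $i\ge0$ children. Sort the tuples of the new population by the set $J$ of positions occupied by children; all these positions carry the letter $b$. If $|J|=k\ge1$, each old tuple of types $\ba/J$ with $v$ in position $\min J$ gives $(i)_k$ new tuples, where $\ba/J=\ba$ for $k=1$. If $J=\emptyset$, appending $v$ gives an old tuple of types $\ba b$. The sum of the new values of $\Phi$ over all $v$ of type $b$ is therefore
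\[
N\pi_{n,0}\,\Phi(\ba b)+n_bN\pi_{n,1}\,\Phi(\ba)+\sum_{|J|\ge2}N\pi_{n,|J|}\,\Phi(\ba/J).
\]
The sum of the old values is $(N-n)\Phi(\ba b)+n_b\Phi(\ba)$. Note also that
\[
n(N\pi_{n,1}-1)=-(N\pi_{n,0}-N+n)-N\sum_{k\ge2}\binom nk\pi_{n,k}.
\]
Multiply the difference of the two sums by $r_K\mu_K^b(i)$, and sum over $i$ and $b$. This gives the merger and branching terms of the lemma and their share of \eqref{eq:q}, with $\lambda^b_{n,k}(N)$ and $\beta_n^b(N)$ in place of $\lambda^b_{n,k}$ and $\beta_n^b$. Here we used that $\sum_b\Phi(\ba b)=\Phi(\ba)$, so that adding the same number to all $\beta_n^b(N)$ has no effect. Competition is the case $i=0$ with a type-independent rate, and contributes nothing for the same reason. Mutations give the remaining terms, with $\theta_K$ in place of $\theta$.

By Lemma \ref{lem:rates}, the error satisfies $|\eta_s|\le C|N_K(s)/K-1|+o(1)$, and Lemma \ref{lem:size} gives the claimed bound. In particular, the local martingale $M$ has an integrable supremum on $[0,T]$, so it is a martingale.
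\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Assume (ii). We have $\Phi_t(\ba,1)=X_K(t)^\ba+O(1/K)$ for $t\le\tau_K$. By Lemmas \ref{lem:monomials} and \ref{lem:martingale}, for every polynomial $f$ the process
\[
f(X_K(t\wedge\tau_K))-\int_0^{t\wedge\tau_K}\G f(X_K(s))\dx s
\]
differs from a martingale by an error whose supremum over $[0,T]$ tends to $0$ in $L^1$. The space $\mathbb S$ is compact, polynomials form a dense algebra, and each $\G f$ is bounded. These properties imply that the stopped processes are relatively compact \cite[Theorems 3.9.1 and 3.9.4]{EK86}. Since $\P(\tau_K\le T)\to0$, so is $(X_K)$, and every limit point solves the martingale problem for $\G$. Lemma \ref{lem:MP} gives (i).

Assume (i), and let
\[
M_K=\sum_a\big(\Lambda_K^a([0,1])+|\sigma_K^a|\big)+\sum_{a\ne b}\theta_K^{ab}.
\]
By \eqref{eq:standing} and \eqref{eq:smallLambda}, $M_K=o(r_K)$. Suppose that $M_K\to\infty$ along a subsequence. On the time scale $r_K/M_K\to\infty$, the parameters are divided by $M_K$. Along a further subsequence, they converge to a non-zero triple with operator $\G'$. By the first part, $X_K(\cdot/M_K)$ converges to the solution of the martingale problem for $\G'$. But $(X_K)$ is tight in the Skorokhod space, so $X_K(\cdot/M_K)$ converges to the constant $x$. As $x$ is arbitrary, $\G'=0$, which contradicts Lemma \ref{lem:MP}.

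Hence $(M_K)$ is bounded and the parameters are relatively compact. By the first part, the limit in (i) solves the martingale problem of every limiting triple, for every $x$. Differentiating $\E[f(X(t))]$ at $t=0$ shows that all these triples have the same operator. They coincide by Lemma \ref{lem:MP}, which proves (ii).

Finally, let a triple be given, and take $r_K=\log K$ and $\vartheta_K^{ab}=\theta^{ab}/r_K$. Let $p_K$ be the point of $[r_K^{-1/2},1-r_K^{-1/2}]$ closest to $p$. Put $\mu_K^a(0)=0$ and, for $i\ge3$,
\[
\mu_K^a(i)=\frac{(K+i)^2}{r_KK\,i(i-1)}\,\Lambda^a\Big(\Big\{p:\Big\lceil\frac{Kp_K}{1-p_K}\Big\rceil=i\Big\}\Big).
\]
Then $\sum_{i\ge3}(i-1)\mu_K^a(i)=O(r_K^{-1/2})$. For large $K$, we can thus choose $\mu_K^a(2)$, tending to $\m$, such that $\g_K^a=\m+\sigma^a/r_K$. This atom adds mass $O(r_K/K)$ to $\Lambda_K^a$, so \eqref{eq:standing} and \eqref{eq:C} hold.
\end{proof}

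\section{The genealogy at carrying capacity}\label{sec:gen}

We show that the law of the genealogy asymptotically dominates \eqref{eq:limitlaw}, and then that no mass is missing.

\begin{proof}[Proof of Theorem \ref{thm:genealogy}]
Let $\mathbf P_t^K(\ba)[F]=\E[\1_{\{t<\tau_K\}}\Phi_t(\ba,F)]$. Apply Lemma \ref{lem:martingale} with the integrating factor $e^{q(\ba)t}$, and use $\P(\tau_K\le T)\to0$. This gives
\[
\mathbf P_t^K(\ba)[F]=e^{-q(\ba)t}x^\ba F(\Pi_\ba)+\int_0^te^{-q(\ba)(t-s)}\sum_\omega\kappa(\omega)\,\mathbf P_s^K(\omega\ba)[F\circ S_{\omega,s}]\dx s+o(1),
\]
uniformly in $t\le T$ and $|F|\le1$. Let $\mathbf P^{(k)}_t(\ba)$ be the part of \eqref{eq:limitlaw} that comes from at most $k$ moves. Iterating the last equation $k+1$ times involves only finitely many words. For $0\le F\le1$ the remainder is non-negative, so
\begin{equation}\label{eq:lower}
\mathbf P_t^K(\ba)[F]\ge\mathbf P_t^{(k)}(\ba)[F]-o(1)
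\end{equation}
for each fixed $k$, uniformly in $F$.

Let $\underline m_t(\ba)$ be the mass of $\mathbf P_t(\ba)$. Taking $F=1$ in \eqref{eq:lower} shows that $\sum_{\ba\in E^n}\underline m_t(\ba)\le1$ for all $n$ and $t$. By \eqref{eq:limitlaw}, $\underline m_t$ is symmetric and
\[
\underline m_t(\ba)=e^{-q(\ba)t}x^\ba+\int_0^te^{-q(\ba)(t-s)}\sum_\omega\kappa(\omega)\,\underline m_s(\omega\ba)\dx s .
\]
Hence $\partial_t\underline m_t=\mathcal Q\underline m_t$ and $\underline m_0(\ba)=x^\ba$. The moments $m_t(\ba)=\E[X(t)^\ba]$ solve the same problem, so $\underline m=m$ by Lemma \ref{lem:unique}. In particular, $\mathbf P:=\sum_{\ba\in E^n}\mathbf P_T(\ba)$ is a probability measure.

Let $\Pi_K$ be the typed genealogy of the sample. Summing \eqref{eq:lower} over $E^n$ gives
\[
\limsup_{K\to\infty}\ \sup_{0\le F\le1}\big(\mathbf P[F]-\E[F(\Pi_K)]\big)\le1-\sum_{\ba\in E^n}\mathbf P_T^{(k)}(\ba)[1].
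\]
The supremum is the total variation distance, and the right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\begin{remark}
If all coordinates of $x$ are positive, \eqref{eq:limitlaw} can be read as a Markov chain. Draw $\ba\in E^n$ with probability $m_T(\ba)$, let $s$ decrease from $T$ to $0$, and make the move $\omega$ at rate $\kappa(\omega)m_s(\omega\ba)/m_s(\ba)$. The total rate is $q(\ba)+\partial_s\log m_s(\ba)$, so the probability of a path telescopes to its weight in \eqref{eq:limitlaw}. Theorem \ref{thm:genealogy} shows that this chain does not explode.
\end{remark}

\section{The sampling duality}\label{sec:dual}

From now on $E=\{+,-\}$, and $\bar a$ denotes the type other than $a$.

\subsection{The need for an order}

In a classical ASG, each individual has a set of potential ancestors, and the potential ancestors of a sample form the union of these sets. This property rules out pairwise branching.

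\begin{proposition}\label{prop:nogo}
Let $\theta^{-+}=0$ and $\bb_n\ge0$ for all $n$. Suppose that each individual $u$ alive at time $T$ is assigned random sets $\mathcal A_K^u(t)$, $t\le T$. Let $(u_1,u_2)$ be a sample that is uniform given these sets. Suppose that, for each $t$, $|\mathcal A_K^{u_1}(t)|$ and $|\mathcal A_K^{u_1}(t)\cup\mathcal A_K^{u_2}(t)|$ converge in law to $A(t)$ started from $1$ and from $2$, respectively. Then $\bb_2\le2\bb_1$. In the setting of Remark \ref{rem:finite}, this forces $\vv^+=\vv^-$.
\end{proposition}
\begin{proof}
If the union has at least three elements, one of the two sets has at least two. Hence $\P_2(A(t)\ge3)\le2\P_1(A(t)\ge2)$. Divide by $t$ and let $t\to0$. In Remark \ref{rem:finite} we have $\bb_2-2\bb_1=\vv^--\vv^+$, and this is non-negative when all $\bb_n$ are.
\end{proof}

\subsection{Graphical construction}

We list the living individuals on levels $1,\dots,N$, starting from a uniformly random order. For $1\le\ell<N$, put $\bb_\ell(N)=\beta_\ell^-(N)-\beta_\ell^+(N)$. While the population has size $N$, the following marks occur, for each $a\in E$.
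\begin{enumerate}
\item \emph{Births.} For each $i\ge2$ and each $I\subseteq[N+i-1]$ with $|I|=i$, an $a$-birth mark with set $I$ occurs at rate $r_KN\mu_K^a(i)/\binom{N+i-1}i$. If the individual on level $\min I$ has type $a$, it is replaced by $i$ children. These take the levels in $I$ in uniformly random order.
\item \emph{Deaths.} An $a$-death mark occurs at rate $r_KN(\mu_K^a(0)+\m N/K)$. If the individual on level $N$ has type $a$, it dies.
\item \emph{Mutations.} For each $\ell\le N$, an $a$-mutation mark at $\ell$ occurs at rate $\theta_K^{\bar aa}$. It hits the individual on level $N$, which receives type $a$ (possibly its present type) and moves to level $\ell$.
\item \emph{Swaps.} For each $\ell<N$, a regular swap mark at $\ell$ occurs at rate $\max(\bb_\ell(N),0)$. It exchanges the individuals on levels $\ell$ and $\ell+1$ if their types are $(-,+)$. An irregular swap mark occurs at rate $\max(-\bb_\ell(N),0)$ and exchanges them if their types are $(+,-)$. Swap marks carry no label $a$.
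\end{enumerate}
In all cases the other individuals keep their relative order. A mark whose condition is not met has no effect.

\begin{lemma}\label{lem:uniform}
If the order is forgotten, this construction gives the population of Section \ref{sec:model}. Given the history of the unordered population up to time $t$, the order at time $t$ is uniform.
\end{lemma}
\begin{proof}
Give the individuals Ulam--Harris labels. Let $Q$ be the rate matrix of the population of Section \ref{sec:model}, and $\hat Q$ that of the list. Let $z$ and $z'$ be populations of sizes $N$ and $N'$, and let $\hat z'$ be an ordering of $z'$. We verify the intertwining relation (see \cite{RP81})
\begin{equation}\label{eq:intertwining}
\frac1{N!}\sum_{\hat z\text{ ordering of }z}\hat Q(\hat z,\hat z')=\frac{Q(z,z')}{N'!}.
\end{equation}

Let $z'\ne z$. Both sides vanish unless $z'$ arises from $z$ by a birth, a death or a mutation of an individual, say of type $a$. In these cases $\hat z'$ determines both the mark and $\hat z$. The left-hand side is, respectively,
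\[
\frac1{N!}\cdot\frac{r_KN\mu_K^a(i)}{\binom{N+i-1}i\,i!}=\frac{r_K\mu_K^a(i)}{(N+i-1)!},\qquad\frac{r_K(\mu_K^a(0)+\m N/K)}{(N-1)!},\qquad\frac{\theta_K^{a\bar a}}{N!},
\]
as required.

Now let $z'=z$, and let $a_1,\dots,a_N$ be the types in $\hat z'$. Put $\bar\rho^a=r_K(\mu_K^a(\N_0)+\m N/K)$. We must show that the rate of leaving $\hat z'$, minus the rates into $\hat z'$ from orderings of $z$, equals
\[
-Q(z,z)=\sum_{\ell=1}^N\big(\bar\rho^{a_\ell}+\theta_K^{a_\ell\bar a_\ell}\big).
\]
Mutation marks occur at total rate $N(\theta_K^{+-}+\theta_K^{-+})$. They lead into $\hat z'$ from orderings of $z$ at total rate $\sum_\ell\theta_K^{\bar a_\ell a_\ell}$. (A mark that leaves the list unchanged is counted in both rates.) Their net contribution is thus $\sum_\ell\theta_K^{a_\ell\bar a_\ell}$.

Let $\rho^a(\ell)$ be the total rate of $a$-birth marks with $\min I=\ell$, to which we add the rate of $a$-death marks if $\ell=N$. Births and deaths contribute $\sum_\ell\rho^{a_\ell}(\ell)$. Put $B^a(\ell)=\sum_{j\le\ell}(\bar\rho^a-\rho^a(j))$, so that $B^a(0)=B^a(N)=0$. For $1\le\ell<N$, a uniform set $I$ avoids $[\ell]$ with probability $\pi_{\ell,0}$. Hence
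\[
B^a(\ell)=r_K\sum_i\mu_K^a(i)\big(N\pi_{\ell,0}-N+\ell\big)+\frac{r_K\ell\m N}K,
\]
and $\bb_\ell(N)=B^-(\ell)-B^+(\ell)$. For each of the four possible pairs $(a_\ell,a_{\ell+1})$, the net contribution of the swaps at $\ell$ is therefore $B^{a_\ell}(\ell)-B^{a_{\ell+1}}(\ell)$. In total, the swaps contribute
\[
\sum_{\ell=1}^{N-1}\big(B^{a_\ell}(\ell)-B^{a_{\ell+1}}(\ell)\big)=\sum_{\ell=1}^N\big(B^{a_\ell}(\ell)-B^{a_\ell}(\ell-1)\big)=\sum_{\ell=1}^N\big(\bar\rho^{a_\ell}-\rho^{a_\ell}(\ell)\big).
\]
Adding the three contributions proves \eqref{eq:intertwining}.

Start from a uniform ordering of $z$. By the case $z'=z$, the probability that the population has not changed by time $t$ and has a given order is $e^{tQ(z,z)}/N!$. By the case $z'\ne z$, the first change occurs in $\mathrm dt$ and leads to $\hat z'$ with probability $e^{tQ(z,z)}Q(z,z')\dx t/N'!$. The lemma follows by induction over the jumps of the population, which does not explode.
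\end{proof}

The proof explains pairwise branching. In the setting of Remark \ref{rem:finite}, births of type $-$ among the $n$ lowest levels occur at a rate that exceeds that of type $+$ by about $\binom n2(\vv^--\vv^+)$. To keep the order uniform, this excess is offset by swaps that move type $-$ from level $n$ to level $n+1$.

\subsection{Construction of the lineage counting process}

Set $A_K(0)=n$ and read the marks backward from time $T$. The states $0$, $\dagger$ and $*$ are absorbing. Suppose that $A_K(t-)=k\in\N$ and that a mark occurs at time $T-t$, in a population of size $N$ just before the mark. If $k\ge N-1$, set $A_K(t)=*$. Otherwise, set
\begin{equation}\label{eq:AK}
A_K(t)=\begin{cases}
k-j+1&\text{at a $(-)$-birth mark with }j=|I\cap[k]|\ge2,\\
k+1&\text{at a regular swap mark at }k,\\
k-1&\text{at a $(-)$-mutation mark at some }\ell\le k,\\
\dagger&\text{at a $(+)$-mutation mark at some }\ell\le k,\\
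*&\text{at an irregular swap mark at }k,\\
k&\text{at any other mark.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:pathwise}
Statement (ii) of Theorem \ref{thm:duality} holds for every realisation.
\end{lemma}
\begin{proof}
Let $\mathcal E_k$ be the statement that the $k$ lowest levels are of type $-$, with $\mathcal E_0$ true and $\mathcal E_\dagger$ false. Consider a mark at which $A_K$ goes from $k\in\N$ to $k'\ne*$. It suffices to show that $\mathcal E_k$ holds after the mark if and only if $\mathcal E_{k'}$ holds before it.

Deaths, births with $\min I>k$, mutations at $\ell>k$ and swaps at $\ell\ne k$ at most permute the $k$ lowest individuals. The remaining marks are as follows.
\begin{itemize}
\item A $(+)$-birth mark with $\min I\le k$. Either it has no effect, or level $\min I$ has type $+$ both before and after it.
\item A $(-)$-birth mark with $j=|I\cap[k]|\ge1$. Here $\min I\le k-j+1=k'$. If level $\min I$ has type $+$, nothing happens and both statements are false. Otherwise, the $k$ lowest individuals after the mark are the $k'$ lowest before it, with the parent replaced by $j$ children of type $-$.
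\item A regular swap mark at $k$. Level $k$ has type $-$ after the mark if and only if levels $k$ and $k+1$ both had type $-$ before it.
\item An $a$-mutation mark at $\ell\le k$. The $k$ lowest individuals after the mark are the $k-1$ lowest before it, together with the individual that was hit, which now has type $a$.
\end{itemize}
This proves the equivalence. In each case, if $\mathcal E_k$ holds after the mark, the lineages on the $k$ lowest levels come from the $k'$ lowest levels, except for a lineage hit by a mutation mark.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Suppose that \eqref{eq:duality} holds for some process $A$. On $[0,1)$, the function $w\mapsto(\E_w[W(t)^n]-w^n)/t$ is then a power series whose coefficients of degree greater than $n$ are non-negative. Its finite differences of order $n+1$ are therefore non-negative. As $t\to0$, the function converges pointwise to $\G w^n$. By \eqref{eq:edge}, this is a polynomial of degree at most $n+1$ in which $w^{n+1}$ has coefficient $\bb_n$, since mutation only adds terms of lower degree. Hence $\bb_n\ge0$.

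Conversely, suppose that all $\bb_n$ are non-negative. Statements (i) and (ii) are Lemmas \ref{lem:uniform} and \ref{lem:pathwise}. Counting $\dagger$ as $0$, the drift of the chain \eqref{eq:dualrates} at $k$ is at most $\bb_k-\gamma_k^-\le k\bb_1$. Thus $e^{-\bb_1t}A(t)$ is a supermartingale until $A$ exceeds a given level $M\ge n$, and
\begin{equation}\label{eq:nonexplosion}
\P_n(A\text{ exceeds }M\text{ by time }T)\le ne^{\bb_1T}/M .
\end{equation}
In particular, $A$ does not explode.

Fix $M$. On $\{\tau_K>T\}$ and for large $K$, only the following finitely many classes of marks can change $A_K$ while it is at most $M$:
\begin{itemize}
\item for $J\subseteq[M]$ with $|J|\ge2$, the $(-)$-birth marks with $I\cap[M]=J$, which have total rate $\lambda^-_{M,|J|}(N)$;
\item for $\ell\le M$, the two kinds of swap marks at $\ell$, with rates $\max(\pm\bb_\ell(N),0)$;
\item for $\ell\le M$, the two kinds of mutation marks at $\ell$, with rates $\theta_K^{+-}$ and $\theta_K^{-+}$.
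\end{itemize}
For each class, take a unit Poisson point process on $[0,T]\times[0,\infty)$. We take these processes independent of each other and of the initial order. Up to time $\tau_K$, let a point $(s,v)$ produce a mark of its class if $v$ is at most the rate of the class at size $N_K(s-)$. The rest of the set $I$, and all other marks, are generated with independent randomness.

Call a point \emph{ideal} if $v$ is at most the limiting rate of its class. These limiting rates are $\lambda^-_{M,|J|}$ for births, $\bb_\ell$ for regular swaps, $0$ for irregular swaps, and $\theta^{+-}$ and $\theta^{-+}$ for mutations. By Lemma \ref{lem:rates}, the expected number of points up to time $T\wedge\tau_K$ that produce a mark or are ideal, but not both, is at most
\[
C\,\E\int_0^{T\wedge\tau_K}\Big|\frac{N_K(s)}K-1\Big|\dx s+o(1).
\]
By Lemma \ref{lem:size}, with probability tending to one, $\tau_K>T$ and there is no such point.

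The ideal points form homogeneous Poisson processes, also in reversed time. The sum of $\lambda^-_{M,|J|}$ over the sets $J$ with $|J\cap[k]|=j$ equals $\binom kj\lambda^-_{k,j}$. So applying \eqref{eq:AK} to the ideal points gives a copy of $A$, until it exceeds $M$; we continue this copy independently afterwards. It is independent of the initial order, and by \eqref{eq:nonexplosion},
\[
\limsup_{K\to\infty}\P\big(A_K(t)\ne A(t)\text{ for some }t\le T\big)\le ne^{\bb_1T}/M .
\]
Letting $M$ tend to infinity slowly enough with $K$ proves (iii).

It remains to deduce \eqref{eq:duality}. Let $X_K^-(0)\to w$, and consider the probability that the $n$ lowest levels are of type $-$ at time $T$. By (i) and Theorem \ref{thm:genealogy}, it converges to $\E_w[W(T)^n]$. By (ii) with $t=T$, by (iii), and because the initial order is uniform, it also converges to $\E_n[w^{A(T)}]$.
\end{proof}

\begin{thebibliography}{LKBW15}
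\bibitem[AFS25]{AFS25} M. Andr\'e, F. Foutel-Rodier and E. Schertzer. Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231, 2025.
\bibitem[BCD26]{BCD26} E. Baake, F. Cordero and H. Dopmeyer. Genealogical structures under interactive neutral reproduction: factorial moment duality via a Frankenstein process. arXiv:2605.02499, 2026.
\bibitem[CGP20]{CGP20} M. E. Caballero, A. Gonz\'alez Casanova and J. L. P\'erez. The relative frequency between two continuous-state branching processes with immigration and their genealogy. arXiv:2010.00742, 2020.
\bibitem[DK99]{DK99} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27, 1999.
\bibitem[DPK25]{DPK25} M. Dai Pra and J. Kern. Multi-type logistic branching processes with selection: frequency process and genealogy for large carrying capacities. arXiv:2507.12601, version of July 2025.
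\bibitem[EG09]{EG09} A. M. Etheridge and R. C. Griffiths. A coalescent dual process in a Moran model with genic selection. \emph{Theor. Popul. Biol.} 75, 2009.
\bibitem[EK86]{EK86} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[For25]{For25} R. Forien. $\Lambda$-Fleming--Viot processes arising in logistic Bienaym\'e--Galton--Watson processes with a large carrying capacity. Preprint, 2025.
\bibitem[Gil74]{Gil74} J. H. Gillespie. Natural selection for within-generation variance in offspring number. \emph{Genetics} 76, 1974.
\bibitem[GKP23]{GKP23} A. Gonz\'alez Casanova, N. Kurt and J. L. P\'erez. The ancestral selection graph for a $\Lambda$-asymmetric Moran model. arXiv:2306.00130, 2023.
\bibitem[GMP20]{GMP20} A. Gonz\'alez Casanova, V. Mir\'o Pina and J. C. Pardo. The Wright--Fisher model with efficiency. \emph{Theor. Popul. Biol.} 132, 2020.
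\bibitem[GN25]{GN25} R. Garrett and J. E. Nava Trejo. Genealogies under logistic growth. arXiv:2509.05217, 2025.
\bibitem[GOS26]{GOS26} A. Gonz\'alez Casanova, A. Offenstadt and A. Siri-J\'egousse. Moment duality and propagation of exchangeability. arXiv:2606.28174, 2026.
\bibitem[H\'en15]{Hen15} O. H\'enard. The fixation line in the $\Lambda$-coalescent. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem[KN97]{KN97} S. M. Krone and C. Neuhauser. Ancestral processes with selection. \emph{Theor. Popul. Biol.} 51, 1997.
\bibitem[KR11]{KR11} T. G. Kurtz and E. R. Rodrigues. Poisson representations of branching Markov and measure-valued branching processes. \emph{Ann. Probab.} 39, 2011.
\bibitem[Lam05]{Lam05} A. Lambert. The branching process with logistic growth. \emph{Ann. Appl. Probab.} 15, 2005.
\bibitem[LKBW15]{LKBW15} U. Lenz, S. Kluth, E. Baake and A. Wakolbinger. Looking down in the ancestral selection graph: a probabilistic approach to the common ancestor type distribution. \emph{Theor. Popul. Biol.} 103, 2015.
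\bibitem[RP81]{RP81} L. C. G. Rogers and J. W. Pitman. Markov functions. \emph{Ann. Probab.} 9, 1981.
\bibitem[Shi87]{Shi87} T. Shiga. A certain class of infinite dimensional diffusion processes arising in population genetics. \emph{J. Math. Soc. Japan} 39, 1987.
\end{thebibliography}

\end{document}
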